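# The Ichino–Ikeda formula for GSpin₅ × GSpin₄ and GSpin₆ × GSpin₅ with a non-endoscopic form on GSpin₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Emory's refined Gan–Gross–Prasad conjecture, including the predicted power of 2, for two families of representations. In both, the representation of GSpin₅ = GSp₄ is any tempered cuspidal representation satisfying a condition on self-twists. In the first family, the representation of GSpin₄ comes from two cusp forms on GL₂, one of them dihedral. In the second, the representation of GSpin₆ is a lift from a unitary group in three variables.

## 1. Introduction

Let $F$ be a number field with adèle ring $\mathbb A$, and write $[G]=G(F)\backslash G(\mathbb A)$. A bar over a group denotes its quotient by the central $\mathbb G_m$. Let $G_n\subset G_{n+1}$ be general spin groups, so that $\bar G_n=\mathrm{SO}_n$.

Let $\pi,\pi'$ be everywhere tempered cuspidal representations of these two groups, with $\omega_\pi\omega_{\pi'}=1$ on $\mathbb A^\times$. (Emory [E] allows a twist by a square root of $\omega_\pi\omega_{\pi'}$. We absorb it into $\pi$.) For $x\in\pi\otimes\pi'$ and a large finite set $S$ of places, put
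$$\mathcal P(x)=\int_{[\bar G_n]}x(g,g)\,dg,\qquad \alpha(x)=\int_{\bar G_n(F_S)}\langle gx,x\rangle\,dg_S .$$
Here $dg$ and the Petersson products use Tamagawa measures, and $dg=dg_S\,dg^S$, where $dg^S$ gives the integral points volume 1. By the unramified computation in [E], Emory's conjecture reads
$$|\mathcal P(x)|^2=\frac{\mathcal L\cdot\alpha(x)}{4|\mathcal S_\pi||\mathcal S_{\pi'}|},\qquad
\mathcal L=\Delta^S_{\mathrm{SO}_{n+1}}\frac{L^S(\frac12,\pi\times\pi')}{L^S(1,\pi,\mathrm{Ad})L^S(1,\pi',\mathrm{Ad})},\tag{1}$$
where $\mathcal S_\pi,\mathcal S_{\pi'}$ are the component groups of the parameters. For trivial central characters this is the conjecture of Ichino and Ikeda [II].

### Previous results

Emory deduced (1) for $n=2$ from Waldspurger [W], and for $n=3$ from Ichino [I]. For $n=4$ she deduced it from Gan–Ichino [GI1], under the assumption that the form on $\mathrm{GSp}_4$ is a theta lift from a group $\mathrm{GO}_4$. In every case with $n\ge4$ that I know of, the form on the odd group is a lift from a smaller group.

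Jiang–Zhang [JZ] and Yan [Y] prove implications between nonvanishing statements in higher rank, but no formula. Mao and Wan [MW] have recently proved a fundamental lemma for a relative trace formula aimed at the orthogonal conjecture. They leave smooth transfer and the spectral comparison open.

Furusawa and Morimoto [FM] proved the analogue of (1) for Bessel periods on $\mathrm{SO}_5\times\mathrm{SO}_2$. The unitary analogues are known for Bessel periods [BPLZZ, BPCZ] and for Fourier–Jacobi periods [BLX].

### New results

Fix a quadratic extension $K/F$, with character $\eta$, norm $\mathrm{Nm}$, and conjugation $c:z\mapsto\bar z$. Similitude characters are denoted $\nu$. We use the groups
$$G_4=\{(g_1,g_2)\in\mathrm{GL}_2^2:\det g_1=\det g_2\}\subset G_5=\mathrm{GSp}_4\subset G_6=\{g\in\mathrm{GU}(2,2):\det g=\nu(g)^2\}.$$
The last is the quasi-split $\mathrm{GSpin}_6$ of discriminant $K$.

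Let $\pi$ be a tempered cuspidal representation of $G_5(\mathbb A)$, and let $\Pi$ be its transfer to $\mathrm{GL}_4$ [GeT]. Either $\Pi$ is cuspidal, or $\Pi=\Pi_1\boxplus\Pi_2$ with distinct cuspidal $\Pi_i$ on $\mathrm{GL}_2$ of central character $\omega_\pi$. Let $k\in\{1,2\}$ be the number of summands, so that $|\mathcal S_\pi|=2^{k-1}$. We assume:

**(H)** $\Pi\otimes\eta\not\cong\Pi$. If $k=2$, the functorial product $\Pi_1\boxtimes\Pi_2$ is also not isomorphic to its twist by $\eta$.

For a given $\pi$, this excludes finitely many $K$. It excludes none if $\Pi$ is cuspidal without self-twists.

**Theorem A ($n=4$).** *Let $\sigma$ be any tempered cuspidal representation of $\mathrm{GL}_2(\mathbb A)$. Let $\chi\ne\chi^c$ be a unitary Hecke character of $K$, with automorphic induction $\mathrm{AI}(\chi)$. Let $\pi'$ be an irreducible subrepresentation of the space of restrictions to $G_4(\mathbb A)$ of forms in $\sigma\otimes\mathrm{AI}(\chi)$. Assume (H) and $\omega_\pi\omega_{\pi'}=1$. Then*
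$$|\mathcal P(x)|^2=\frac{\mathcal L\cdot\alpha(x)}{2^{k+1}|\mathfrak X|}\qquad(x\in\pi\otimes\pi'),$$
*where $\mathfrak X$ is the group of Hecke characters that are self-twists of both $\sigma$ and $\mathrm{AI}(\chi)$.*

Since $|\mathfrak X|=|\mathcal S_{\pi'}|$ by [E, §4.4], this is (1).

**Theorem B ($n=5$).** *Let $X$ be any three-dimensional Hermitian space over $K$. Let $\rho$ be a tempered cuspidal representation of $\mathrm{GU}(X)(\mathbb A)$ whose base change to $\mathrm{GL}_3(\mathbb A_K)$ is cuspidal. Let $\tau$ be its theta lift to $\mathrm{GU}(2,2)$, defined in §3. Let $\pi'$ be an irreducible subrepresentation of the space of restrictions to $G_6(\mathbb A)$ of forms in $\tau$. Then $\pi'$ is cuspidal and tempered. If (H) holds and $\omega_\pi\omega_{\pi'}=1$, then*
$$|\mathcal P(x)|^2=\frac{\mathcal L\cdot\alpha(x)}{2^{k+1}}\qquad(x\in\pi\otimes\pi').$$

Here $\mathcal S_{\pi'}=1$ (see §3), so this is again (1).

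There is no restriction on $F$, on ramification, or on archimedean types. In both families it follows that $\mathcal P\ne0$ if and only if the central value and all local integrals are nonzero. For trivial central characters we obtain new cases of the Ichino–Ikeda conjecture for $\mathrm{SO}_5\times\mathrm{SO}_4$ and $\mathrm{SO}_6\times\mathrm{SO}_5$. We do not treat general $\pi'$ or nonsplit forms of $G_5$.

### Method

We lift $\pi$ to a six-dimensional orthogonal group, which is isogenous to a unitary group in four variables. Furusawa and Morimoto [FM] used this route for Bessel periods. We show that it turns the period of Theorem A into a Fourier–Jacobi period on $\mathrm U_4\times\mathrm U_2$, and the period of Theorem B into the period on $\mathrm U_4\times\mathrm U_3$. Transporting local integrals through the Rallis inner product formula follows [GI1, X1].

We use the endoscopic classification [GeT, Mok, KMSW]. The last two of these references are also inputs to the unitary formulas in the form we quote.

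## 2. Preliminaries

"Case A" and "case B" refer to the two theorems.

### Conventions

The set $S$ contains the archimedean and dyadic places. All data are unramified outside $S$, and the $S$-class group of $K$ is trivial. We write $G_S=G(F_S)$, and **all $L$-functions omit the places in $S$**. By (H) and the theorems of Jacquet–Shalika and Shahidi, the values at $s=1$ in the constants below are finite and nonzero.

Automorphic forms are smooth. Our Hermitian forms are continuous, so by polarization it suffices to compare them on pure tensors.

**From now on, Haar measures give every automorphic quotient volume 1.** Petersson products are taken modulo the split centre. We factor $dg=dg_S\,dg^S$ as before. The exact sequences used below are exact on rational, local and unramified integral points, so these measures are compatible with them.

The special orthogonal and unitary groups involved have Tamagawa number 2. The new normalization therefore doubles the constant in (1) and in its unitary analogues. We must prove
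$$|\mathcal P(x)|^2=2^{-k}|\mathfrak X|^{-1}\mathcal L\,\alpha(x),\tag{2}$$
where $\mathfrak X=1$ in case B.

For $G=G_4$, $G_5$ or $\mathrm{GU}(\ell,\ell)$, let $G^+$ be the subgroup on which $\nu$ is a norm from $K$. By class field theory, $[\bar G^+]$ is the half of $[\bar G]$ on which $\eta\circ\nu=1$. Its normalized measure is thus $d^+g=2\,dg$.

Let $\tilde G$ be $\mathrm{GL}_2^2$ or $\mathrm{GU}(\ell,\ell)$. Let $G'$ be the kernel of the character $\mathsf d=\det g_1/\det g_2$ or $\mathsf d=\det/\nu^\ell$, respectively. For cusp forms $f,f'$ on $\tilde G$ with the same unitary central character, Fourier inversion gives
$$\langle f,f'\rangle_{G'}=\sum_\gamma\langle(\gamma\circ\mathsf d)f,f'\rangle_{\tilde G}.\tag{3}$$
Here $\gamma$ runs over the automorphic characters of the target of $\mathsf d$ that are trivial on the image of the centre. Only finitely many terms are nonzero.

### Weil representations

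Fix a nontrivial character $\psi$ of $F\backslash\mathbb A$, and a Hecke character $\mu$ of $K$ with $\mu|_{\mathbb A^\times}=\eta$.

Let $V$ be an even-dimensional quadratic space. The Weil representation of $\mathrm{Sp}_{2j}\times\mathrm O(V)$ on $\mathcal S(V(\mathbb A)^j)$ extends to pairs of similitudes $(g,h)$ with $\nu(g)=\nu(h)=\nu$, by
$$(\mathrm{diag}(1_j,\nu1_j),h):\ \Phi\longmapsto|\nu|^{-j\dim V/4}\,\Phi\circ h^{-1}\tag{4}$$
(see [HK]).

If $V$ underlies an odd-dimensional Hermitian space $X$, the same formula extends the Weil representation of $\mathrm U(j,j)\times\mathrm U(X)$. We use the splitting in which $\mathrm U(X)$ acts linearly and the Siegel Levi subgroup acts with the character $\mu\circ\det$. The two extensions agree on pairs in $\mathrm{GSp}_{2j}\times\mathrm{GU}(X)$, since $\mathrm{Sp}_{2j}$ has a unique splitting.

Theta kernels are denoted $\theta(g,h;\Phi)$. We freely use Howe duality, the tower property and the unramified theta correspondence.

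We need the dual pairs
$$(\mathsf G,\mathsf H)=(\mathrm{Sp}_4,\mathrm O(V))\qquad\text{and}\qquad(\mathsf G,\mathsf H)=(\mathrm U(X),\mathrm U(\ell,\ell)).$$
Here $V$ has dimension 6 and discriminant character $\eta$, while $\dim X=2\ell-1$ with $\ell\in\{1,2\}$.

**Rallis inner product formula** [GQT, KR]. *Let $\pi_1$ be a tempered cuspidal representation of $\mathsf G(\mathbb A)$ whose lifts to the earlier members of the Witt tower of $\mathsf H$ vanish. Then the lifts $\theta(\Phi,f)=\int_{[\mathsf G]}\theta(g,\cdot\,;\Phi)f(g)\,dg$ of $f\in\pi_1$ are cuspidal, and*
$$\langle\theta(\Phi,f),\theta(\Phi',f')\rangle_{\mathsf H}=r\int_{\mathsf G_S}\langle g\Phi,\Phi'\rangle\langle gf,f'\rangle\,dg.\tag{5}$$
*For the two pairs, respectively,*
$$r=\frac{L(1,\pi_1,\mathrm{std}\otimes\eta)}{\zeta(2)L(3,\eta)\zeta(4)},\qquad r=\frac{L(1,\mathrm{BC}(\pi_1))}{\prod_{i=2}^{2\ell}L(i,\eta^i)}.\tag{6}$$

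The numerical factor in [GQT] is the volume of $[\mathsf H]$, which is 1 here. Formula (5) extends to finite sums of such $\pi_1$ having the same $r$. Indeed, nonisomorphic summands have orthogonal lifts by Howe duality, and isotypic sums are handled by polarization.

### Convergence

In this subsection we work at one place. Let $\Xi$ denote Harish-Chandra's function and $\varsigma\ge1$ a logarithmic height. Smooth tempered matrix coefficients are $\ll\Xi$. Conversely, a vector whose coefficient is $\ll\Xi\varsigma^d$ generates a tempered representation [CHH]. The convergence proofs in [II, H] show that
$$\int_{\mathrm{SO}_n}\Xi_{\mathrm{SO}_{n+1}}\Xi_{\mathrm{SO}_n}\varsigma^d<\infty,\qquad\int_{\mathrm U_3}\Xi_{\mathrm U_4}\Xi_{\mathrm U_3}\varsigma^d<\infty\qquad\text{for all }d.\tag{7}$$

**Lemma 1.** *(a) For each of our dual pairs there is $d$ such that, uniformly for $\Phi,\Phi'$ in compact sets,*
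$$\int_{\mathsf G}|\langle(g,h)\Phi,\Phi'\rangle|\,\Xi_{\mathsf G}(g)\,dg\ll\Xi_{\mathsf H}(h)\varsigma(h)^d.$$

*(b) Let $N\subset\mathrm U(2,2)$ be the unipotent radical of the stabilizer of an isotropic line. For smooth vectors $\phi,\phi'$ in a Weil representation of $N\rtimes\mathrm U(1,1)$, and for all $d$,*
$$\int_{\mathrm U(1,1)}\int_N\Xi_{\mathrm U(2,2)}(nu)\,\varsigma(nu)^d\,\Xi_{\mathrm U(1,1)}(u)\,|\langle nu\,\phi,\phi'\rangle|\,dn\,du<\infty.$$

*Proof.* Let $a$ lie in a fixed split torus of a symplectic group $\mathrm{Sp}(\mathbb W)$. Choose, from a finite list, an $a$-stable polarization $\mathbb W^+\oplus\mathbb W^-$ with $a$ weakly expanding on $\mathbb W^+$. Put $D=|\det(a|\mathbb W^+)|$. For $b_\pm\in\mathbb W^\pm$, regarded as elements of the Heisenberg group, the Schrödinger model gives
$$|\langle b_-ab_+\phi,\phi'\rangle|=D^{-1/2}\Big|\int_{\mathbb W^-}\psi(\langle w,b_+\rangle)\phi(w)\overline{\phi'(aw-b_-)}\,dw\Big|.\tag{8}$$
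Since $a$ weakly contracts $\mathbb W^-$, the last integral is rapidly decreasing in $(b_+,b_-)$, uniformly in $a$.

By the Cartan decomposition, we may restrict the reductive variables to positive chambers of split tori. There the modulus character $\delta\ge1$ bounds the Jacobian, and $\delta^{-1/2}\ll\Xi\ll\delta^{-1/2}\varsigma^d$.

(a) Let $x,y$ be the logarithms of the absolute values of the eigenvalues of $g,h$. It suffices to prove
$$D^{-1/2}\delta_{\mathsf G}^{1/2}\le\delta_{\mathsf H}^{-1/2}\,e^{-(\|x\|_\infty-\|y\|_\infty)_+},$$
because the integral over $x$ then grows only polynomially in $y$.

For the first pair, take $x_1\ge x_2\ge0$ and $y_1\ge y_2\ge|y_3|$. The claim is
$$\tfrac12\log D=\sum_{i,j}\max(x_i,|y_j|)\ge(2x_1+x_2)+(2y_1+y_2)+(x_1-y_1)_+.$$
The term $(1,1)$ equals $y_1+(x_1-y_1)_+$. Bound the other terms below by $y_j$ if $j\le i$, and by $x_i$ if $j>i$.

For the second pair, take $x_1\ge\dots\ge x_p$ and $y_1\ge\dots\ge y_{p+1}$, where $p=2\ell-1$. Then $\log D=\sum|x_i-y_j|$. Bound each term below by $y_j-x_i$ if $j\le i$, and by $x_i-y_j$ if $j>i$. These bounds sum to $\log\delta_{\mathsf G}+\log\delta_{\mathsf H}$. The terms $(1,1)$ and $(p,p+1)$ exceed their bounds by $2(x_1-y_1)_+$ and $2(y_{p+1}-x_p)_+$. This proves the claim.

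(b) Let $u$ have logarithmic eigenvalues $t_1\ge t_2$, so that $D=e^{|t_1|+|t_2|}$. Write $nu=b_-zub_+$ with $z$ central in $N$. Then $dn=D\,db_-db_+dz$.

Translation by $b_\pm$ changes $\Xi\varsigma^d$ by at most a polynomial factor in $b_\pm$, which (8) absorbs. With $s=\log^+|z|$, the element $zu$ has Cartan coordinates $\{s,-s,t_1,t_2\}+O(1)$. So, up to a polynomial factor,
$$\Xi_{\mathrm U(2,2)}(zu)\ll\exp\Big(-s-\tfrac12(t_1-t_2)-\sum_i\max(s,|t_i|)\Big).$$
The remaining factors contribute $D^{1/2}e^{(t_1-t_2)/2}e^s\,ds\,dt$. The product is at most a polynomial times $\exp(-\frac12\sum_i\max(s,|t_i|))$, which is integrable. ∎

Modulo centres, the local isometry groups have finite index in the similitude groups. We therefore apply these bounds to similitudes as well.

## 3. The lift to GU(ℓ,ℓ)

In case A put $\ell=1$, $X=K$ and $\rho=\chi$. In case B put $\ell=2$. Let $\Sigma_0$ be the base change of $\rho|_{\mathrm U(X)}$, so that $\Sigma_0=\chi/\chi^c$ in case A. Let $r_\rho$ be the second constant in (6). In case B also put $\Sigma=\Sigma_0\otimes\omega_\rho^c$, where $\omega_\rho$ is the central character of $\rho$ on $\mathbb A_K^\times$.

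Put $\mathbf G=\mathrm{GU}(\ell,\ell)$. Its subgroup $G'=\ker\mathsf d$ is $\mathrm{GL}_2$ in case A and $G_6$ in case B. Write $\omega$ for the Weil representation on $\mathcal S(X(\mathbb A)^\ell)$. For $f\in\rho$ and $g\in\mathbf G^+(\mathbb A)$, define
$$\vartheta(\phi,f)(g)=\int_{[\mathrm U(X)]}\theta(g,h_1h;\phi)f(h_1h)\,dh_1,\qquad\nu(h)=\nu(g).$$
Extend this function by left $\mathbf G(F)$-invariance, and by zero where $\eta\circ\nu=-1$. Let $\tau$ be the representation of $\mathbf G(\mathbb A)$ that these functions generate. Its central character is $\mu^\ell\omega_\rho$. In case A, its restriction to $\mathrm{GL}_2$ is the classical realization of $\mathrm{AI}(\chi)$ by theta series.

**Proposition 2.** *(a) The representation $\tau$ is cuspidal and tempered. In case B, every constituent of its restriction to $G_6$ has weak transfer $\mathrm{AI}_K^F(\Sigma)$ to $\mathrm{GL}_6$.*

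*(b) For $\vartheta=\vartheta(\phi,f)$ and $g\in G'_S$,*
$$2\langle g\vartheta,\vartheta\rangle_{G'}=r_\rho\int_{\{h\in\mathrm{GU}(X)_S\,:\,\nu(h)=\nu(g)\}}\langle\omega(g,h)\phi,\phi\rangle\langle\rho(h)f,f\rangle\,dh.\tag{9}$$
*The domain of integration is either a coset of $\mathrm U(X)_S$ or empty.*

*Proof.* An earlier occurrence in the Witt tower would make $\Sigma_0$ trivial in case A and noncuspidal in case B. So $\tau$ is cuspidal, and (5) applies.

We have $\mathbf G^+(\mathbb A)=\mathbb A_K^\times\mathrm U(\ell,\ell)(\mathbb A)$, and $g\vartheta(\phi,f)=\vartheta(\omega(g,h)\phi,\rho(h)f)$. Hence (5) gives (9) for $g\in\mathbf G_S^+$, with the product on $\mathbf G$ in place of the product on $G'$.

Next suppose that $a=\nu(g_v)$ is not a local norm. We claim:

> (∗) There is no nonzero continuous $\mathrm U(\ell,\ell)(F_v)$-invariant sesquilinear pairing between $\omega_v$ and its conjugate by $g_v$.

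The conjugate is the Weil representation attached to $aX_v$. A pairing would make the trivial representation occur in the theta correspondence with $X_v\perp(-aX_v)$. This space has dimension $4\ell-2$, and it is not split because $\dim X$ is odd. But the trivial representation occurs at dimension 0 in the split tower. By the conservation relation [SZ], it occurs in any other tower only from dimension at least $4\ell+2$. This proves (∗).

Thus $\langle g\vartheta,\vartheta\rangle_{\mathbf G}=0$ for $g\notin\mathbf G_S^+$. Temperedness now follows from Lemma 1(a), since $S$ may contain any given place.

We now show that the products on $G'$ and $\mathbf G$ agree on $\tau$, which finishes (b). In case A, the sum (3) has only the term $\gamma=1$. In case B, the constituents of $\tau$ on $\mathrm U(2,2)$ have weak base change $\mu\otimes(\Sigma_0\boxplus1)$. This has exactly one summand of degree 1, so it has no nontrivial self-twist. The terms $\gamma\ne1$ of (3) therefore vanish.

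It remains to find the transfer in case B. Let $\tau_1$ be an irreducible constituent of $\tau$. Over $K$, its six-dimensional parameter is the exterior square of the base change, twisted by the conjugate of the central character. Since $\mu\mu^c=1$ and $\det\Sigma_0=\omega_\rho/\omega_\rho^c$, this is
$$(\Sigma_0\oplus\wedge^2\Sigma_0)\otimes\omega_\rho^c=\Sigma\oplus\Sigma^c.$$
This proves the claim at unramified split places.

At an unramified inert place, it determines the squares of the six Satake eigenvalues. By (∗), $\tau_{1,v}$ is reducible on $\mathbf G^+(F_v)$, so it is isomorphic to its twist by $\eta\circ\nu$. The multiset of eigenvalues is therefore stable under negation. Such a multiset is determined by its squares, so it is that of $\mathrm{AI}(\Sigma)_v$. ∎

**The component group in case B.** The parameter $\mathrm{Ind}\,\Sigma$ is either irreducible or a sum of two distinct irreducible three-dimensional representations. In the latter case the summands are nondegenerate, since otherwise the image would lie in $\mathrm{GSO}_6(\mathbb C)$. The element $(1_3,-1_3)$ is not in $\mathrm{GSO}_6(\mathbb C)$. So in both cases the centralizer consists of scalars, and $\mathcal S_{\pi'}=1$.

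## 4. The lift of π to a unitary group

### The exceptional isomorphism

Let $Y$ be a four-dimensional Hermitian space, and suppose $e_Y\in\wedge^4Y$ has norm 1. Define an antilinear involution $*$ of $\wedge^2Y$ by $w\wedge*w'=\langle w,w'\rangle e_Y$. Its fixed space is a six-dimensional quadratic space over $F$. Let $V$ be a space similar to it, and put $H=\mathrm{GSO}(V)$.

Write $\lambda$ for the similitude character of $\mathrm{GU}(Y)$. For $u\in\mathrm{GU}(Y)$ and $z\in K^\times$, the operator $z\wedge^2u$ commutes with $*$ exactly when $\det u/\lambda(u)^2=\bar z/z$. Counting dimensions, we obtain
$$\{(u,z):\det u/\lambda(u)^2=\bar z/z\}\big/\{(t,t^{-2}):t\in K^\times\}\ \cong\ H.$$
By Hilbert 90, this also holds on rational, local and adelic points. In particular $\bar H=\mathrm{PGU}(Y)$. Since $\nu(z\wedge^2u)=\mathrm{Nm}(z)\lambda(u)^2$, the similitude factors of $H$ are exactly the norms.

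We choose $Y=Y'\perp Y''$ as follows, and put
$$M=\{z\wedge^2u:\ u\in\mathrm U(Y'),\ \det u=\bar z/z\}\subset H.$$
Thus $\bar M=\mathrm U(Y')$.

*Case B.* Take $Y'=X$, and take $Y''=Ke$ so that $\det Y$ is a norm. The involution $*$ exchanges $X\wedge e$ and $\wedge^2X$. Projection to $X\wedge e$ shows that we may take for $V$ the quadratic space underlying $X$. The element $z\wedge^2u$ acts on it as $m=zu$. Hence $M=\mathrm{GU}(X)$, the inverse map being given by $z=\det m/\nu(m)$.

*Case A.* Let $W=W_1\perp W_2$ be the symplectic space of $G_5$, with $G_4$ the stabilizer of both planes. Take $Y'=W_1\otimes K$, with the symplectic form extended sesquilinearly and multiplied by a nonzero element of trace zero. Take a hyperbolic plane $Y''=Ke\oplus Ke^*$. Then
$$\mathrm U(Y')=\{t^{-1}a:\ a\in\mathrm{GL}(W_1),\ t\in K^\times,\ \det a=\mathrm{Nm}\,t\}.$$

The involution $*$ preserves $e\wedge Y'$ and $e^*\wedge Y'$, and exchanges the lines $Ke\wedge e^*$ and $\wedge^2Y'$. Its fixed space in $e\wedge Y'$ is $\mathrm{SL}(W_1)$-stable, so it is a scalar multiple of $e\wedge W_1$. We may therefore take
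$$V=W_1\oplus K\oplus W_1^*,\qquad M=\{(a,t):\det a=\mathrm{Nm}\,t\},$$
with $W_1$ and $W_1^*$ isotropic. The element $m=(a,t)$ corresponds to $u=t^{-1}a$ and $z=t$. It acts by $a$ on $W_1$ and by $t$ on $K$.

The unipotent radical $N$ of the stabilizer of $Ke$ in $\mathrm U(Y)$ is identified with that of the stabilizer of $W_1$ in $H$.

### The lift

Write $\Omega$ for the Weil representation on $\mathcal S(V(\mathbb A)^2)$. For $\varphi\in\pi$ and $h\in H(\mathbb A)$, put
$$\xi(\Phi,\varphi)(h)=\int_{[\mathrm{Sp}_4]}\theta(g_1g,h;\Phi)\varphi(g_1g)\,dg_1,\qquad\nu(g)=\nu(h).$$
This has central character $\omega_\pi$. Choose a unitary Hecke character $\kappa$ of $K$ extending $\omega_\pi$, and define a form on $\mathrm U(Y)$ by
$$\xi^\flat(u)=\kappa(\bar z)^{-1}\,\xi(z\wedge^2u),\qquad\det u=\bar z/z.$$
Let $r_\pi$ be the first constant in (6).

**Proposition 3.** *Assume (H).*

*(a) The forms $\xi=\xi(\Phi,\varphi)$ are cuspidal. For $h\in H_S$,*
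$$\langle h\xi,\xi\rangle_H=r_\pi\int_{\{g\in G_{5,S}\,:\,\nu(g)=\nu(h)\}}\langle\Omega(g,h)\Phi,\Phi\rangle\langle\pi(g)\varphi,\varphi\rangle\,dg.\tag{10}$$

*(b) For any two such lifts, $\langle\xi^\flat,\xi'^\flat\rangle_{\mathrm U(Y)}=\langle\xi,\xi'\rangle_H$.*

*(c) The form $\xi^\flat$ lies in a finite sum of tempered cuspidal representations with weak base change $\Pi^\flat=\Pi_K\otimes\kappa^{-1}$. This has $k$ cuspidal summands.*

*Proof.* At an unramified place, write the Satake parameter of $\Pi_v$ as $a_0\{1,a_1,a_2,a_1a_2\}$. The parameter of $\mathrm{std}(\pi_v)$ is then $\{1,a_1^{\pm1},a_2^{\pm1}\}$.

(a) Suppose a constituent of $\pi$ on $\mathrm{Sp}_4$ has a nonzero lift to a four-dimensional member of the Witt tower of $V$. Then $\mathrm{std}(\pi_v)\otimes\eta_v$ has the eigenvalue 1 for almost all $v$. At inert places this forces $a_1=-1$ or $a_2=-1$, and hence $\Pi_v\otimes\eta_v\cong\Pi_v$. By strong multiplicity one, this contradicts (H). So the lifts are cuspidal, and (5) applies.

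The functional $\Phi\otimes\bar\Phi'\mapsto\int_{[\mathrm{SO}(V)]}\xi\bar\xi'$ on $\mathcal S(V(\mathbb A)^4)$ is $\mathrm{SO}(V)(\mathbb A)$-invariant. The character $\det$ of $\mathrm O(V_v)$ is a quotient of $\mathcal S(V_v^j)$ only for $j\ge6$ (see [SZ]). The functional is therefore $\mathrm O(V)(\mathbb A)$-invariant. Hence (5) also holds with $\mathrm{SO}(V)$ in place of $\mathrm O(V)$.

Both $[\bar H]$ and $[\bar G_5^+]$ fibre, through $\nu$, over $\mathrm{Nm}(\mathbb A_K^\times)/\mathrm{Nm}(K^\times)\mathbb A^{\times2}$. The fibre integrals factor through the quotient by the units outside $S$. This quotient is finite, and is represented by pairs $(g_i,h_i)\in G_{5,S}\times H_S$ with equal similitude factors.

Apply (5) to the data translated by $(g_i,h_i)$, substitute $g\mapsto g_igg_i^{-1}$, and average over $i$. This gives
$$\langle\xi,\xi'\rangle_H=r_\pi\int_{\mathrm{Sp}_{4,S}}\langle\Omega(g)\Phi,\Phi'\rangle\,\langle\pi(g)\varphi,(1+\eta\circ\nu)\varphi'\rangle\,dg.$$
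The term with $\eta\circ\nu$ vanishes, since $\pi\otimes\eta\not\cong\pi$. Now (10) follows from $h\xi(\Phi,\varphi)=\xi(\Omega(g,h)\Phi,\pi(g)\varphi)$.

(b) By the Hasse principle for Hermitian forms, the image of $[\mathrm U(Y)]$ in $[\bar H]$ is the half on which $\eta\circ\lambda=1$. Thus
$$\langle\xi^\flat,\xi'^\flat\rangle=\langle\xi,\xi'\rangle+\langle(\eta\circ\lambda)\xi,\xi'\rangle.$$

At an unramified inert place, $\xi$ and $\xi'$ are Hecke eigenvectors for $\mathrm{SO}(V_v)$, with parameter $\{1,-1,-a_1^{\pm1},-a_2^{\pm1}\}$. On $\mathrm{SO}(V_v)$, the character $\eta\circ\lambda$ is $\eta$ composed with the spinor norm. Twisting by it negates the parameter. So the last term vanishes unless $\{a_1^{\pm1},a_2^{\pm1}\}$ is stable under negation at almost all inert places.

If $k=2$, this multiset is the parameter of $(\Pi_1\boxtimes\Pi_2)\otimes\omega_\pi^{-1}$, and stability contradicts (H). If $k=1$, stability gives
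$$L(s,\pi,\mathrm{std}\otimes\eta)\,\zeta(s)=L(s,\pi,\mathrm{std})\,L(s,\eta).$$
The left side has a pole at $s=1$. The right side has none, because $\zeta(s)L(s,\pi,\mathrm{std})=L(s,\Pi,\wedge^2\otimes\omega_\pi^{-1})$ has at most a simple pole. This contradiction proves (b).

(c) Temperedness follows from (a), (b) and Lemma 1(a).

At an unramified split place, $H(F_v)=(\mathrm{GL}_4\times\mathrm{GL}_1)(F_v)/\{(t,t^{-2})\}$, and the theta lift of $\pi_v$ is the exterior tensor product of $\Pi_v$ and $\omega_{\pi,v}$ [GT]. Identify $\mathrm U(Y_v)$ with $\mathrm{GL}_4(F_v)$ by means of a place $w\mid v$. We may take $z=(1,\det u)$, so the local component of $\xi^\flat$ is $\Pi_v\otimes\kappa_w^{-1}$.

The split places determine the base change [R]. Finally, (H) implies that each summand of $\Pi$ stays cuspidal over $K$. ∎

## 5. The unitary formula

Let $\Sigma^\flat$ be the base change of a tempered cuspidal representation of $\mathrm U(Y')$, and let $k'$ be its number of cuspidal summands. Let $\mathcal A$ and $\mathcal A'$ be the sums of the tempered cuspidal representations of $\mathrm U(Y)$ and $\mathrm U(Y')$ with base changes $\Pi^\flat$ and $\Sigma^\flat$.

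In case B, put $J=\mathrm U(Y')$ and $\mathcal V=\mathcal A\otimes\mathcal A'$. In case A, put $J=N\rtimes\mathrm U(Y')$ and $\mathcal V=\mathcal A\otimes\mathcal A'\otimes\overline{\omega_{\psi',\mu}}$. Here $\omega_{\psi',\mu}$ is the Weil representation of $J(\mathbb A)$ for $\mu$ and a nontrivial additive character $\psi'$, realized by theta series.

Let $\mathcal F:\mathcal V\to\mathbb C$ be integration over $[J]$. Put
$$\mathcal L^\flat=\prod_{i=1}^4L(i,\eta^i)\cdot\frac{L^\flat}{L(1,\Pi^\flat,\mathrm{As}^+)\,L(1,\Sigma^\flat,\mathrm{As}^\pm)}.$$
In case A the sign is $+$ and $L^\flat=L(\frac12,\Pi^\flat\times\Sigma^\flat\otimes\mu^{-1})$. In case B the sign is $-$ and $L^\flat=L(\frac12,\Pi^\flat\times\Sigma^\flat)$.

**Proposition 4.** *For $\mathbf v\in\mathcal V$ unramified outside $S$,*
$$|\mathcal F(\mathbf v)|^2=2^{1-k-k'}\,\mathcal L^\flat\int_{J_S}\langle j\mathbf v,\mathbf v\rangle\,dj.\tag{11}$$

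*Proof.* For a single pair of irreducible representations, this is [BPCZ, Theorem 1.1.6.1] in case B and [BLX, Theorem 1.4] in case A, combined with the unramified computations of [H, Bo]. The constant there is $2^{-k-k'}$, for Tamagawa measures.

In [BLX] the local integral is regularized by continuous extension from test functions to tempered functions. In our case, Lemma 1(b) shows that the ordinary integral converges absolutely and is continuous on tempered functions. So it equals that extension.

By [Mok, KMSW], the spaces $\mathcal A,\mathcal A'$ are multiplicity free, and their local components lie in fixed tempered $L$-packets. By the local Gan–Gross–Prasad theorems [BP, GGP, GI2, X2], at most one irreducible pair carries a nonzero $J(\mathbb A)$-invariant functional. Hence both sides of (11) are additive over the irreducible pairs, and (11) holds on $\mathcal V$. ∎

On Satake parameters, $\mathrm{As}^+(\Pi_K)=\mathrm{Sym}^2\Pi\oplus(\wedge^2\Pi\otimes\eta)$. Therefore
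$$L(s,\Pi^\flat,\mathrm{As}^+)=L(s,\pi,\mathrm{Ad})\,L(s,\pi,\mathrm{std}\otimes\eta)\,L(s,\eta),$$
and so
$$r_\pi\mathcal L^\flat=\frac{L^\flat}{L(1,\pi,\mathrm{Ad})\,L(1,\Sigma^\flat,\mathrm{As}^\pm)}.\tag{12}$$

## 6. Proof of Theorem B

For $f\in\rho$, put $f^\flat(u)=\kappa(\bar z)f(zu)$, where $\det u=\bar z/z$. This is well defined because $\omega_\pi\omega_\rho=1$ on $\mathbb A^\times$. Taking $z=(1,\det u)$ at split places, we find that its base change is $\Sigma^\flat=\Sigma\otimes\kappa$. In particular $k'=1$.

**The $L$-values.** By Proposition 2(a),
$$L^\flat=L(\tfrac12,\Pi_K\times\Sigma)=L(\tfrac12,\pi\times\pi').$$
The adjoint parameter of $\pi'$ is
$$\wedge^2(\mathrm{Ind}\,\Sigma)\otimes\omega_{\pi'}^{-1}=\big(\mathrm{As}^-\Sigma\oplus\mathrm{Ind}\wedge^2\Sigma\big)\otimes\omega_{\pi'}^{-1}=\mathrm{As}^-\Sigma^\flat\oplus\mathrm{Ind}\,\Sigma_0^\vee.$$
Since $\Sigma_0^\vee=\Sigma_0^c$, we get $L(s,\pi',\mathrm{Ad})=L(s,\Sigma^\flat,\mathrm{As}^-)L(s,\Sigma_0)$. Also $\Delta_{\mathrm{SO}_6}=\zeta(2)L(3,\eta)\zeta(4)$. So (6) and (12) give
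$$r_\pi\mathcal L^\flat=r_\rho\mathcal L.\tag{13}$$

**The seesaw.** Let $R=\{(g,m)\in G_5\times\mathrm{GU}(X):\nu(g)=\nu(m)\}$. The representations $\Omega$ and $\omega$ agree on $R(\mathbb A)$. Put
$$Q=\int_{[\bar R]}\theta(g,m;\Phi)\varphi(g)f(m),\qquad
B=\int_{\bar R_S}\langle\Omega(g,m)\Phi,\Phi\rangle\langle\pi(g)\varphi,\varphi\rangle\langle\rho(m)f,f\rangle.$$
The first integral converges absolutely by cuspidality. The second does so by Lemma 1(a) and (7).

Integrate along $1\to\mathrm{Sp}_4\to\bar R\to\bar M\to1$. With $\mathbf v=\xi(\Phi,\varphi)^\flat\otimes f^\flat$, Proposition 3 gives
$$Q=\mathcal F(\mathbf v),\qquad r_\pi B=\int_{J_S}\langle j\mathbf v,\mathbf v\rangle\,dj.$$

Integrate instead along $1\to\mathrm U(X)\to\bar R\to\bar G_5^+\to1$. With $x=\varphi\otimes\vartheta(\Phi,f)$, formula (9) and $d^+g=2\,dg$ give
$$Q=2\mathcal P(x),\qquad r_\rho B=4\alpha(x).$$

By (11) and (13),
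$$4|\mathcal P(x)|^2=2^{-k}\mathcal L^\flat r_\pi B=2^{-k}\mathcal L\cdot4\alpha(x).$$
This proves (2) on the span of these vectors $x$.

Both Hermitian forms are invariant under $G_{5,S}$ in each argument separately. Since $\mathbf G(\mathbb A)=G_5(\mathbb A)\mathbf G^+(\mathbb A)$, the $G_5(\mathbb A)$-translates of the vectors $x$ span $\pi\otimes\tau$. For any finite sum of translates, we may enlarge $S$ so that the translating elements are integral outside $S$. So (2) holds on all of $\pi\otimes\tau$, and in particular on $\pi\otimes\pi'$. ∎

## 7. Proof of Theorem A

Here $\omega$ acts on $\mathcal S(\mathbb A_K)$. We write $\vartheta(\phi)=\vartheta(\phi,\chi)$ and $\mathrm{SL}_2=\mathrm{Sp}(W_2)\subset\mathrm{Sp}_4$. Put
$$R=\{(g_1,g_2,t)\in\mathrm{GL}_2\times\mathrm{GL}_2\times K^\times:\ \det g_1=\det g_2=\mathrm{Nm}\,t\}.$$
For $y=\varphi\otimes f\otimes\phi_2$ and $y'=\varphi'\otimes f'\otimes\phi_2'$ in $\pi\otimes\sigma\otimes\omega$, define
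$$Q(y)=\int_{[\bar R]}\varphi(g_1,g_2)\,f(g_1)\,\theta(g_2,t;\phi_2)\,\chi(t),$$
$$B(y,y')=\int_{\bar R_S}\langle\pi(g_1,g_2)\varphi,\varphi'\rangle\langle\sigma(g_1)f,f'\rangle\langle\omega(g_2,t)\phi_2,\phi_2'\rangle\,\chi(t).$$
Both integrals converge absolutely and are continuous in the vectors. For $B$ this follows from Lemma 1(a) with $\ell=1$, and (7). Both are $\mathrm{SL}_{2,S}$-invariant in each argument.

### Step 1. The mixed model

The group $N$ is the Heisenberg group of $K\otimes_FW_1$. We write its elements as $(b,s)$, with $s$ central.

Let $E=\mathrm{Hom}(W_1,W)$, and let $x_0\in E$ be the inclusion. Define $q:E\to F$ by $\langle xw,xw'\rangle=q(x)\langle w,w'\rangle$. By Witt's theorem, $g\mapsto g^{-1}x_0$ identifies $\mathrm{SL}_2\backslash\mathrm{Sp}_4$ with $\mathcal O=\{q=1\}$.

Let $\Omega_0$ be the Weil representation attached to $W$ and the quadratic plane $K$, together with the action of the Heisenberg group of $K\otimes W$. A partial Fourier transform realizes $\Omega$ on Schwartz functions $\Phi:E(\mathbb A)\to\mathcal S(\mathbb A_K^2)$. For $m=(a,t)\in M$ and $n=(b,s)\in N$, we have
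$$\Omega(g,m)\Phi(x)=\Omega_0(g,t)\Phi(g^{-1}xa),\qquad\Omega(1,n)\Phi(x)=\Omega_0\big((1\otimes x)b,\ q(x)s\big)\Phi(x).\tag{14}$$
For isometries these are the usual mixed-model formulas [MVW]. For $g=\mathrm{diag}(1,\nu)$, the first formula is the partial Fourier transform of (4).

In particular, for $(a,g_2,t)\in R$,
$$\Omega\big((a,g_2),nm\big)\Phi(x_0)=\big(\omega(nm)\otimes\omega(g_2,t)\big)\Phi(x_0).\tag{15}$$
Here the first factor $\omega$ is extended to $N\rtimes M$ by the Schrödinger representation.

### Step 2. The unitary data

For $u=t^{-1}a$ and $f\in\sigma$, put
$$\omega^\flat(nu)=\mu(t)^{-1}\omega(nm),\qquad f^\flat(u)=f(a)\,\chi(t)\,\mu(t)^{-1}\kappa(\bar t).$$
These are well defined, because scalars act on $\omega$ by $\eta$, and $\omega_\pi\omega_\sigma\eta\chi=1$ on $\mathbb A^\times$.

We claim that $\omega^\flat=\omega_{\psi',\mu}$ for some $\psi'$. By the Stone–von Neumann theorem and the uniqueness of the theta functional, this holds up to an automorphic character of $\mathrm U(Y')$. At a split place, with $t=(t',t'')$, a partial Fourier transform turns $\omega(a,t)$ into
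$$\phi(w)\mapsto|\det u'|^{-1/2}\phi(u'^{-1}w),\qquad u'=a/t'.$$
Also $\mu(t)^{-1}=\mu'(\det u')$, where $\mu'$ is the first component of $\mu$. Together these give exactly $\omega_{\psi',\mu}$. The automorphic character is thus trivial at all split places, and hence trivial.

Taking $t=(1,\det a)$ at split places, we see that $f^\flat$ has base change $\Sigma^\flat=\sigma_K\otimes\chi^c\mu\kappa$. Hence
$$L^\flat=L(\tfrac12,\Pi_K\times\sigma_K\otimes\chi^c)=L(\tfrac12,\pi\times\pi'),\qquad L(s,\Sigma^\flat,\mathrm{As}^+)=L(s,\sigma,\mathrm{Ad})L(s,\eta).$$
We have $L(s,\pi',\mathrm{Ad})=L(s,\sigma,\mathrm{Ad})L(s,\eta)L(s,\chi/\chi^c)$ and $\Delta_{\mathrm{SO}_5}=\zeta(2)\zeta(4)$. So (6) and (12) give
$$\zeta(4)\,r_\pi\mathcal L^\flat=r_\rho\mathcal L.\tag{16}$$

We have $k'=2$ if $\sigma\otimes\eta\cong\sigma$, and $k'=1$ otherwise. **If $k'=2$, we assume until Step 6 that $(\eta\circ\det)f=f$.** In both cases, for $f'\in\sigma$,
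$$\langle f'^\flat,f^\flat\rangle=\langle f',(1+\eta\circ\det)f\rangle=2^{k'-1}\langle f',f\rangle.$$

Fix $\varphi,f,\phi_2$ and a unit vector $\phi\in\mathcal S(\mathbb A_K)$. Take $\Phi=\beta\otimes\phi\otimes\phi_2$. Here $\beta$ is standard outside $S$, and $\beta_S\ge0$ is smooth and supported in a small compact neighbourhood of $x_0$.

Put $\xi=\xi(\Phi,\varphi)$, and apply (11) to $\xi^\flat\otimes f^\flat\otimes\bar\phi$. The characters $\kappa$ and $\mu$ cancel, and we obtain
$$|\mathcal F|^2=2^{-k}\mathcal L^\flat\,I,\tag{17}$$
where
$$\mathcal F=\int_{[\bar M]}\int_{[N]}\xi(nm)\,\overline{\theta(nm;\phi)}\,f(a)\chi(t)\,dn\,dm,$$
$$I=\int_{\bar M_S}\int_{N_S}\langle nm\,\xi,\xi\rangle\,\overline{\langle\omega(nm)\phi,\phi\rangle}\,\langle\sigma(a)f,f\rangle\chi(t)\,dn\,dm.$$

For $g\in\mathrm{Sp}_4(\mathbb A)$, let $\Psi_{\Phi,\phi}(g)\in\mathcal S(\mathbb A_K)$ be the inner product of $\Omega(g,1)\Phi(x_0)$ with $\phi$ in the first variable. Put
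$$y(g)=\pi(g)\varphi\otimes f\otimes\Psi_{\Phi,\phi}(g).$$
By (15), $Q(y(g))$ and $B(y(g),y(g'))$ depend only on the images of $g,g'$ in $\mathcal O$. They are compactly supported in these variables.

### Step 3. The global identity

We claim that
$$\mathcal F=\int_{\mathcal O_S}Q(y(g))\,dg.\tag{18}$$

Fix $m=(a,t)$, and put $g_m=(a,a)\in G_4(\mathbb A)$. Let $\theta_0$ be the theta functional of $\Omega_0$. By Poisson summation,
$$\xi(nm)=\int_{[\mathrm{Sp}_4]}\sum_{x\in E(F)}\theta_0\big(\Omega(g_0g_m,nm)\Phi(x)\big)\,\varphi(g_0g_m)\,dg_0.$$
By (14), integration over the centre of $[N]$ against $\bar\psi$ keeps only the terms with $q(x)=1$. These form one $\mathrm{Sp}_4(F)$-orbit. So the integral unfolds to $\mathrm{SL}_2(F)\backslash\mathrm{Sp}_4(\mathbb A)$. Rapid decay of $\varphi$ justifies this.

Write $g_0g_m=(a,g_2a)g$, with $g_2\in[\mathrm{SL}_2]$ and $g\in\mathcal O(\mathbb A)$. Now use (15) and the orthogonality relation $\int_{[N]}\theta(n;\phi')\overline{\theta(n;\phi'')}\,dn=\langle\phi',\phi''\rangle$. This gives
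$$\int_{[N]}\xi(nm)\overline{\theta(nm;\phi)}\,dn=\int_{\mathcal O(\mathbb A)}\int_{[\mathrm{SL}_2]}\varphi\big((a,g_2a)g\big)\,\theta\big(g_2a,t;\Psi_{\Phi,\phi}(g)\big)\,dg_2\,dg.$$

For $v\notin S$, the support in $g_v$ is $\mathcal O(\mathfrak o_v)$. This is a single $\mathrm{Sp}_4(\mathfrak o_v)$-orbit of volume 1, on which the inner integral is constant. We may therefore replace $\mathcal O(\mathbb A)$ by $\mathcal O_S$.

Finally, integrate against $f(a)\chi(t)$, using $1\to\mathrm{SL}_2\to\bar R\to\bar M\to1$. This proves (18).

### Step 4. The local identity

We claim that
$$I=\zeta(4)\,r_\pi\int_{\mathcal O_S}\int_{\mathcal O_S}B\big(y(g),y(g')\big)\,dg\,dg'.\tag{19}$$

We first show that, for any Schwartz functions $\Phi_1,\phi_1$ that are standard outside $S$,
$$\int_{N_S}\langle\Omega(1,n)\Phi_1,\Phi\rangle\,\overline{\langle\omega(n)\phi_1,\phi\rangle}\,dn=\zeta(4)\int_{\mathcal O_S}\langle\Psi_{\Phi_1,\phi_1}(g'),\Psi_{\Phi,\phi}(g')\rangle\,dg'.\tag{20}$$

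Write the first inner product as an integral over $E_S$. On the support of $\beta_S$, the map $q$ is a submersion. By (14) and Fourier inversion, the integral over the central variable $s$ restricts $x$ to $\mathcal O_S$, with the measure $|dx/dq|$.

The form $dx/dq$ is an invariant gauge form on $\mathcal O$. The groups $\mathrm{Sp}_4$ and $\mathrm{SL}_2$ have Tamagawa number 1, so this form defines our measure on $\mathcal O(\mathbb A)$. If $v\notin S$ has residue field $\mathbb F_v$, the form gives $\mathcal O(\mathfrak o_v)$ the volume
$$|\mathbb F_v|^{-7}\,\frac{|\mathrm{Sp}_4(\mathbb F_v)|}{|\mathrm{SL}_2(\mathbb F_v)|}=1-|\mathbb F_v|^{-4}.$$
Hence $|dx/dq|=\zeta(4)\,dg'$ on $\mathcal O_S$.

At $x=g'^{-1}x_0$, apply the unitary operator $\Omega_0(g')$ to both $\Omega(1,n)\Phi_1(x)$ and $\Phi(x)$. By (15), the variable $b$ then acts only on the first tensor factor. The measure on $K_S\otimes W_1$ is self-dual, so Schur orthogonality for the Heisenberg group reads
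$$\int\langle\omega(b)\phi',\phi''\rangle\,\overline{\langle\omega(b)\phi_1,\phi\rangle}\,db=\langle\phi',\phi_1\rangle\,\overline{\langle\phi'',\phi\rangle}.$$
This proves (20).

Now insert (10) into $I$, writing its variable as $g_0g_m$ with $g_0\in\mathrm{Sp}_{4,S}$. The triple integral converges absolutely, by both parts of Lemma 1. Integrate over $N_S$ first, using (20) with $\Phi_1=\Omega(g_0g_m,m)\Phi$ and $\phi_1=\omega(m)\phi$.

For fixed $m$ and $g'$, make the measure-preserving substitution
$$g'g_0g_m=(a,g_2)\,g,\qquad g\in\mathcal O_S,\quad\det g_2=\det a.$$
By (15) and unitarity,
$$\Psi_{\Phi_1,\phi_1}(g')=\omega(g_2,t)\Psi_{\Phi,\phi}(g),\qquad
\langle\pi(g_0g_m)\varphi,\varphi\rangle=\langle\pi(a,g_2)\pi(g)\varphi,\pi(g')\varphi\rangle.$$
The integral over $(m,g_2)$ is now $B(y(g),y(g'))$. The last change in the order of integration is justified because $g,g'$ range over compact sets, on which $B$ converges absolutely and uniformly. This proves (19).

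### Step 5. Removing the auxiliary function

Combining (16)–(19), we obtain
$$\Big|\int_{\mathcal O_S}Q(y(g))\,dg\Big|^2=2^{-k}r_\rho\mathcal L\iint B(y(g),y(g'))\,dg\,dg'.$$

We have $y(g)=\beta_S(g^{-1}x_0)\,y_0(g)$, where $y_0$ is continuous and independent of $\beta$, and $y_0(1)=\varphi\otimes f\otimes\phi_2$. Choose a continuous local section of $\mathrm{Sp}_{4,S}\to\mathcal O_S$ through 1. Normalize $\beta_S$ by $\int_{\mathcal O_S}\beta_S=1$, and shrink its support to $x_0$. By continuity,
$$|Q(y)|^2=2^{-k}r_\rho\mathcal L\,B(y,y)\qquad\text{for }y=\varphi\otimes f\otimes\phi_2.\tag{21}$$

### Step 6. Conclusion

Let $\tilde\alpha$ be defined like $\alpha$, but using the Petersson product of $\mathrm{GL}_2^2$ on $\sigma\otimes\mathrm{AI}(\chi)$. Put $x=\varphi\otimes f\otimes\vartheta(\phi_2)$, and integrate along $1\to\mathrm U(1)\to\bar R\to\bar G_4^+\to1$. Formula (9) and $d^+g=2\,dg$ give
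$$Q(y)=2\mathcal P(x),\qquad r_\rho B(y,y)=4\tilde\alpha(x).$$
So (21) becomes
$$|\mathcal P(x)|^2=2^{-k}\mathcal L\,\tilde\alpha(x).\tag{22}$$

As in §6, this identity extends to the span of the $G_4(\mathbb A)$-translates of these vectors. If $k'=1$, that span is all of $\pi\otimes\sigma\otimes\mathrm{AI}(\chi)$.

If $k'=2$, denote by $\pm$ the eigenspaces of multiplication by $\eta\circ\det$. The element $(g,g)$ carries $\sigma^+\otimes\vartheta(\phi_2)$ onto $\sigma^\epsilon\otimes g\vartheta(\phi_2)$, where $\epsilon=\eta(\det g)$. So the span is
$$\pi\otimes\big(\sigma^+\otimes\mathrm{AI}(\chi)^+\ \oplus\ \sigma^-\otimes\mathrm{AI}(\chi)^-\big).$$

The group $\mathfrak X$ acts on $\sigma\otimes\mathrm{AI}(\chi)$ by multiplication by $\gamma\circ\mathsf d$. When $k'=2$, the space just displayed is the space fixed by $\eta\in\mathfrak X$. In both cases, then, (22) holds for all $\mathfrak X$-invariant vectors.

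Averaging over $\mathfrak X$ does not change the restriction of a form to $G_4(\mathbb A)$. So every vector of $\pi'$ is the restriction of an $\mathfrak X$-invariant vector. For invariant vectors, (3) gives $\alpha=|\mathfrak X|\,\tilde\alpha$. Thus (22) is (2). ∎
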